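\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{mathpazo}
\usepackage{fullpage}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\HH}{{\mathbb{H}^2}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\inte}{\operatorname{int}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title{Harmonic maps of open Riemann surfaces onto ideal polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

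\begin{abstract}
We show that every open Riemann surface admits a proper harmonic map of degree one onto the interior of any ideal polygon in $\HH$, and more generally onto the interior of the convex hull of any closed set of at least three ideal points. Huang obtained maps from once-punctured surfaces onto regular polygons with an even number of sides. Our construction also gives a Runge approximation theorem for harmonic maps into Hadamard manifolds of curvature at most $-1$. For these targets and for finitely punctured surfaces, we determine exactly which isolated singularities can be prescribed, and we classify the harmonic maps with meromorphic Hopf differential. This removes all the symmetry hypotheses from theorems of Huang and of Li, Liu and Xu. As an example, we locate the zeros of the Hopf differential for the punctured square torus, and disprove a conjecture of Huang.
\end{abstract}

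\maketitle

\tableofcontents

\section{Introduction and Main results}

Which Riemann surfaces can be crushed harmonically onto a given ideal polygon, and in how many ways? The complex plane has harmonic diffeomorphisms onto the interior of every ideal polygon in $\HH$. These are the \emph{Scherk maps}, and their Hopf differentials are polynomials (\cite{WA94}, \cite{HTTW95}). Huang \cite{Hu16} constructed \emph{handle crushing} harmonic maps from once-punctured surfaces of any genus onto the regular ideal $k$-gon, for $k$ even, whose Hopf differentials have a pole of order $k+2$. Li, Liu and Xu \cite{LLX26} recently allowed several punctures and irregular polygons. They still need $k$ to be even, and they need a reflection of the surface that fixes every puncture and matches a reflection of the polygons.

Our first result has no hypothesis on the surface or on the polygon. An \emph{open} Riemann surface is a connected non-compact one. For a closed set $\Lambda\subset\partial_\infty\HH$, let $\calP_\Lambda$ be the interior of its convex hull.

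\begin{theorem}\label{thm:existence}\emph{(Existence)}
Let $\Sigma$ be any open Riemann surface, and let $\Lambda\subset\partial_\infty\HH$ be any closed set with at least three points. There is a harmonic map $h:\Sigma\to\HH$ with image $\calP_\Lambda$ such that $h:\Sigma\to\calP_\Lambda$ is proper and has degree one.
\end{theorem}

The surface may have infinite genus and uncountably many ends. The target may have infinitely many sides, or be all of $\HH$. No other open convex set can be the image of a harmonic map from a parabolic surface (see \S\ref{sec:conclusion}), so the class of convex targets cannot be enlarged.

The proof works in every dimension. It shows that each Jordan curve in $\partial_\infty\Hy^3$ is the limit set of a proper harmonic map $\Sigma\to\Hy^3$ (Theorem \ref{thm:curve}). Gupta and Sau \cite{GS24} asked for such a map when $\Sigma=\C$ and the curve is a quasicircle. The same construction proves a nonlinear Runge theorem. We call a Hadamard manifold \emph{negatively curved} if its sectional curvature is at most $-1$. No lower bound is assumed.

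\begin{theorem}\label{thm:runge}\emph{(Approximation)}
Let $N$ be a negatively curved Hadamard manifold. Let $A$ be a compact subset of an open Riemann surface $\Sigma$ such that $\Sigma\setminus A$ has no relatively compact component. Every harmonic map from a neighborhood of $A$ to $N$ is a uniform limit on $A$ of harmonic maps $\Sigma\to N$.
\end{theorem}

On surfaces of finite type we can also count the maps. Let $\Sigma=\overline\Sigma\setminus\{p_1,\dots,p_m\}$, where $\overline\Sigma$ is a closed Riemann surface and $m\geq1$. Near each puncture choose a coordinate $z=e^{t+i\theta}$ in which the puncture is $z=\infty$. Let $w_i$ be an arbitrary harmonic map from a punctured neighborhood of $p_i$ to a Hadamard manifold $N$. A \emph{solution} is a harmonic map $h:\Sigma\to N$ for which $d(h,w_i)$ is bounded near $p_i$ for each $i$. For $\xi\in\partial_\infty N$ with Busemann function $b_\xi$, define the \emph{flux}
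\begin{equation}\label{eq:flux}
F_i(\xi):=\lim_{t\to\infty}\frac1{2\pi t}\int_0^{2\pi}b_\xi\big(w_i(t,\theta)\big)\,d\theta\in(-\infty,+\infty],\qquad F:=\sum_{i=1}^mF_i.
\end{equation}
The limit exists because the integral is convex in $t$.

\begin{theorem}\label{thm:singularities}\emph{(Prescribed singularities)}
Let $N$ be a Hadamard manifold. If a solution exists, then $F\geq0$. If $F>0$ everywhere on $\partial_\infty N$, then a solution exists.

If $N$ is negatively curved, a solution exists if and only if one of the following holds:
\begin{enumerate}
\item[(a)] $F>0$ everywhere on $\partial_\infty N$;
\item[(b)] all the $w_i$ stay within bounded distance of one geodesic line, and $F$ vanishes at an endpoint of that line.
\end{enumerate}
In case (a) the solution is unique, and its image lies in no geodesic. In case (b) every solution takes its values in a geodesic.
\end{theorem}

The next corollary contains the existence and uniqueness theorem of \cite{LLX26}, with no reflection, parity or reality assumption.

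\begin{corollary}\label{cor:scherk}
Let $N$ be negatively curved, and suppose that each $w_i$ extends in the coordinate $z$ to a non-constant harmonic map $\C\to N$, for instance to a Scherk map. There is a unique solution unless the images of these maps lie in geodesic lines with a common endpoint. In that case a solution exists if and only if the lines coincide.
\end{corollary}

When the Hopf differential is meromorphic, the singularities and their fluxes can be listed. We normalize the Hopf differential as $\Phi^h:=4(h^*g_N)^{(2,0)}$. A quadratic differential $q$ with a pole of order $k+2\geq3$ has, in a suitable coordinate $z$, the normal form
\begin{equation}\label{eq:normal}
q=d\zeta^2,\qquad \zeta=z^{k/2}+a\log z,\qquad a=0\text{ if $k$ is odd}
\end{equation}
(see \cite[\S6]{St84}). Its \emph{horizontal directions} are $\theta_j=2\pi j/k$. Two such differentials have the same \emph{principal part} if suitable square roots differ by $O(|z|^{-3/2})\,dz$. For negatively curved $N$, an \emph{end datum} at a puncture is one of the following.

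\begin{enumerate}
\item[(R)] The \emph{regular} datum. Its flux is $0$.
\item[(L)] A \emph{logarithmic} datum, which is a number $a>0$ and a point $\eta\in\partial_\infty N$. Its flux is $-a$ at $\eta$ and $a$ elsewhere.
\item[(P)] A \emph{polygonal} datum, which is a principal part with $k\geq2$ and a point $\xi_j\in\partial_\infty N$ for each direction $\theta_j$, $j\in\Z/k$, with $\xi_j\neq\xi_{j+1}$. Let $\ell_j$ be the constant value of $b_{\xi_j}+b_{\xi_{j+1}}$ on the line $\xi_j\xi_{j+1}$. If $k$ is even, we require
\begin{equation}\label{eq:compatible}
\sum_{j=0}^{k-1}(-1)^j\ell_j=2\pi\im a.
\end{equation}
The flux at $\xi$ is $-\re a$ if $k$ is even and $\xi=\xi_j$ for all even $j$. It is $\re a$ if $k$ is even and $\xi=\xi_j$ for all odd $j$. Otherwise it is $+\infty$.
\end{enumerate}

\begin{theorem}\label{thm:classification}\emph{(Classification)}
Let $N$ be negatively curved. A harmonic map $h:\Sigma\to N$ whose Hopf differential is meromorphic on $\overline\Sigma$ has an end datum at each puncture, in the following sense:
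\begin{enumerate}
\item[(R)] $h$ is bounded; or
\item[(L)] $\Phi^h=(a^2+o(1))\,dz^2/z^2$ and $h\to\eta$; or
\item[(P)] $\Phi^h$ has the given principal part, and $h\to\xi_j$ in the direction $\theta_j$.
\end{enumerate}
This defines a bijection from the set of such maps whose image lies in no geodesic onto the set of $m$-tuples of end data whose fluxes have positive sum at every point of $\partial_\infty N$.
\end{theorem}

The polygons here may cross themselves and repeat vertices. The flux condition holds automatically if one of them has no vertex common to all its sides. It cannot be dropped in general. For example, with one puncture, the quadrilateral $(\xi,\eta,\xi,\eta')$ with $\eta\neq\eta'$ is realized only when $\re a<0$. For convex polygons we obtain the full form of the main theorem of \cite{Hu16}.

\begin{corollary}\label{cor:polygon}
Let $\Sigma$ be any once-punctured Riemann surface of genus $g$, and let $\calP$ be the interior of any ideal $k$-gon in $\HH$, $k\geq3$. Take any principal part of order $k+2$ and match its horizontal directions with the vertices in cyclic order, subject to \eqref{eq:compatible} if $k$ is even. Exactly one harmonic map has this end datum. It is a proper map of degree one onto $\calP$, and its Hopf differential has a pole of order $k+2$ and $4g+k-2$ zeros.
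\end{corollary}

Finally, consider the punctured square torus $\Sigma_\square=(\C/(\Z+i\Z))\setminus\{0\}$ and the regular ideal square. The dihedral group $D_4$ of order $8$ acts on both. Huang found five possible divisors for the Hopf differential of a symmetric map between them. He conjectured that there are three double zeros \cite[Conjecture 1.4]{Hu16}, which would give a minimal surface of genus one in $\HH\times\R$. The conjecture is false.

\begin{theorem}\label{thm:torus}\emph{(The square torus)}
Let $h$ be a $D_4$-equivariant harmonic map of $\Sigma_\square$ onto the interior of the regular ideal square, whose Hopf differential has a pole of order $6$. Then $\Phi^h$ does not have three double zeros.

Suppose, as in \cite{Hu16}, that the diagonal directions at the puncture go to the vertices. Then $\Phi^h$ has a double zero at $(1+i)/2$ and four simple zeros at $\pm x_0$, $\pm ix_0$, for some $0<x_0<1/2$.
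\end{theorem}

\subsection{Background}

\subsubsection{Earlier work}
Gupta \cite{Gu17} constructed harmonic diffeomorphisms from punctured surfaces to crowned hyperbolic surfaces with prescribed principal parts. Condition \eqref{eq:compatible} is his compatibility of residues. Gupta and Sau treated maps from $\C$ to twisted ideal polygons in $\Hy^3$ \cite{GS24}, and equivariant maps for type-preserving framed representations \cite{GS25}. These results do not include maps that kill a non-trivial fundamental group. For symmetric targets, Theorem \ref{thm:classification} is a geometric counterpart of the wild non-abelian Hodge correspondence (\cite{BB04}, \cite{Mo11}), with the flux condition in the role of stability. Our proof does not use that theory. It allows variable curvature, and Theorem \ref{thm:singularities} also allows essential singularities.

For $\Sigma=\C$ and $\Lambda=\partial_\infty\HH$, Theorem \ref{thm:existence} follows from the harmonic diffeomorphism of Collin and Rosenberg \cite{CR10}. Alarc\'on and L\'opez \cite{AL12} showed that every open Riemann surface has a proper harmonic map to $\R^2$. Our induction, which alternately adds handles and collars, follows the pattern of such Euclidean constructions. Those rest on linear approximation theorems going back to Behnke and Stein \cite{BS49}. We do not know of an earlier Runge theorem for harmonic maps to $\HH$.

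\subsubsection{Remark on approach}
Like \cite{Hu16} and \cite{LLX26}, we solve Dirichlet problems on a compact exhaustion. In those papers a reflection keeps the solutions from escaping to infinity. We show that they can only escape to a point where $F\leq0$. Stability conditions expressed by Busemann functions appear in \cite{KLM09}, and in the existence theorem of Riestenberg and Smillie \cite{RS25} for harmonic maps at bounded distance from a given map.

On a general open surface there is no model at infinity to compare with. We therefore choose the boundary values inductively, together with the exhaustion.

\subsubsection{Remark on technique}
Three devices do most of the work.
\begin{enumerate}
\item A map that oscillates rapidly along a geodesic pays a large energy cost for leaving it. This pins the normal component of the map and leaves a linear approximation problem for the tangential component (Lemma \ref{lem:extension}).
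\item A Dirichlet solution that has escaped to distance $M$ has gradient $O(\sqrt M)$, so it looks like a single ideal point (Lemma \ref{lem:gradient}).
\item Maps into the sides of a polygon can be glued at the level of their distance functions, by Richberg's device of taking maxima \cite{Ri68} (Proposition \ref{prop:germ}).
\end{enumerate}

\subsection{Organization of paper}
In \S\ref{sec:prelim} we collect the known results that we use. In \S\ref{sec:construction} we prove Theorems \ref{thm:existence} and \ref{thm:runge}, assuming the Extension Lemma. Theorem \ref{thm:singularities} is proved in \S\ref{sec:singularities}, Theorem \ref{thm:classification} in \S\ref{sec:classification}, and Theorem \ref{thm:torus} in \S\ref{sec:torus}. The Extension Lemma is proved in \S\ref{sec:toy}.

\section{Preliminaries and notation}\label{sec:prelim}

\subsection{Definitions}
Throughout, $N$ is a Hadamard manifold with base point $o$, and $b_\xi(o)=0$. The energy of $u$ on $D$ is $E(D,u)=\int_D|du|^2$. In a coordinate $x+iy$,
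\[
\Phi^u=\big(|u_x|^2-|u_y|^2-2i\langle u_x,u_y\rangle\big)(dx+i\,dy)^2 .
\]
Geodesics have unit speed. If $\gamma$ is a geodesic and $f$ is a harmonic function, then $\gamma\circ f$ is harmonic.

A \emph{domain} is a compact subsurface $K\subset\Sigma$, possibly disconnected, whose boundary is piecewise smooth and has no cusps. It is \emph{Runge} if $\Sigma\setminus K$ has no relatively compact component. Every open Riemann surface is exhausted by smooth connected Runge domains. A map on $\partial K$ is \emph{piecewise continuous} if it is continuous off a finite set and has one-sided limits everywhere. We write $P[\,\cdot\,]$ for the harmonic extension to $K$ of a bounded real function on $\partial K$.

\subsection{Previous results}

\subsubsection{Convexity and the Bochner formula}
Let $u,v$ be harmonic maps to $N$, and let $\varphi$ be a convex function on $N$. Then $d(u,v)$ and $\varphi\circ u$ are subharmonic \cite{SY97}. In a flat coordinate, for any $p\in N$,
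\begin{align}
\Delta\, d(u,p)^2&\geq2|du|^2,\label{eq:convex}\\
\tfrac12\Delta|u_y|^2&\geq|\nabla u_y|^2+\kappa\,|u_x\wedge u_y|^2\label{eq:bochner}
\end{align}
if $N$ has curvature at most $-\kappa\leq0$. In particular $|du|^2$ is subharmonic. With \eqref{eq:convex} this gives $|du(0)|\leq C\sup d(u,p)$ for a harmonic map of the unit disk, with $C$ universal. Locally bounded sequences of harmonic maps therefore subconverge smoothly.

For $N=\HH$, the linear functions $X$ on the hyperboloid model satisfy
\begin{equation}\label{eq:hyperboloid}
\Delta(X\circ u)=|du|^2\,X\circ u .
\end{equation}
Also, away from zeros, $\Delta\log|\partial u|=-\Delta\log|\overline\partial u|=|\partial u|^2-|\overline\partial u|^2$. The right side is the Jacobian of $u$.

\subsubsection{The Dirichlet problem}
\begin{theorem}\label{thm:dirichlet}\emph{(\cite{Ha75}, \cite{HKW77}, \cite{KS93})}
Let $K$ be a domain and let $w:K\to N$ be continuous with finite energy. There is a unique continuous map $K\to N$ that is harmonic in the interior and equals $w$ on $\partial K$. It minimizes energy among maps with these boundary values. It is smooth on $K$ if $\partial K$ and $w|_{\partial K}$ are smooth.
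\end{theorem}

We denote the solution with boundary values $g$ by $H[g]$. Subharmonicity gives
\begin{equation}\label{eq:poisson}
d(H[g],H[g'])\leq P[d(g,g')],\qquad \varphi\circ H[g]\leq P[\varphi\circ g]\quad(\varphi\text{ convex}).
\end{equation}
By approximation, $H$ and \eqref{eq:poisson} extend to piecewise continuous $g$. Then $H[g]$ is the unique bounded harmonic map that attains the values $g$ off a finite set. Uniqueness holds because finitely many boundary points can be ignored in the maximum principle for bounded functions.

\subsubsection{Two scalar estimates}
\begin{theorem}\label{thm:KO}\emph{(Keller--Osserman, \cite{Os57})}
If $v\geq0$ and $\Delta v\geq v^2-C_0$ on the unit disk, then $v(0)$ is bounded in terms of $C_0$.
\end{theorem}

\begin{theorem}\label{thm:beurling}\emph{(Beurling, see \cite{GM05})}
Let $v\leq1$ be subharmonic on the unit disk. If $v\leq0$ on a curve joining $\{|z|\leq r\}$ to the unit circle, then $v\leq C\sqrt r$ on $\{|z|\leq r\}$, with $C$ universal.
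\end{theorem}

\subsubsection{Geometry at infinity}
We use the following standard facts (\cite{BH99}, \cite{HI77}). The function $b_\xi$ is $\mathcal C^2$, convex and $1$-Lipschitz. As $y\to\xi$, the functions $d(y,\cdot)-d(y,o)$ converge locally uniformly to $b_\xi$. If $N$ is negatively curved, then:
\begin{itemize}
\item $\operatorname{Hess}b_\xi\geq g_N-db_\xi\otimes db_\xi$.
\item Two distinct ideal points are joined by a unique line. The two closed horoballs at these points whose boundaries pass through a given point of the line meet only in that point.
\item If $\gamma(+\infty)\neq\xi$, then $b_\xi(\gamma(x))=x+O(1)$ as $x\to+\infty$.
\item If $\gamma,\tilde\gamma$ tend to $\xi$ and $b_\xi\circ\gamma=b_\xi\circ\tilde\gamma$, then $d(\gamma(x),\tilde\gamma(x))=O(e^{-x})$ as $x\to+\infty$.
\item (Morse Lemma) If $c:[0,\infty)\to N$ satisfies $d(c(t),c(t'))=a|t-t'|+O(1)$ with $a>0$, then $d(c(t),\gamma(at))$ is bounded for some ray $\gamma$.
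\end{itemize}

\subsubsection{Glossary of notation}
\begin{align*}
H[g],\ P[f]&:=\text{harmonic extensions of a map $g$ and of a function $f$}\\
\Gamma,\ \Gamma_n&:=\text{an ideal curve and its inscribed polygons}\\
|p|_\Gamma&:=\text{the Euclidean distance from $p$ to $\Gamma$ in the Klein model}\\
\Sigma_s&:=\text{a punctured surface with its ends cut off at }t=s\\
F&:=\text{the total flux}
\end{align*}

\section{Construction: Proof of Theorems \ref{thm:existence} and \ref{thm:runge}}\label{sec:construction}

The proof has four stages.
\begin{itemize}
\item[\S\ref{sec:setup}:] We state a general form of Theorem \ref{thm:existence} and define the boundary values to be used.
\item[\S\ref{sec:tools}:] We give two ways to change a Dirichlet problem with little effect in the interior.
\item[\S\ref{sec:enlarge}:] We combine them to enlarge the domain, which proves Theorem \ref{thm:runge}.
\item[\S\ref{sec:induction}:] We enlarge the domain while moving the boundary values toward a given curve, and pass to the limit.
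\end{itemize}

\subsection{Set-up}\label{sec:setup}
Let $\Hy$ be hyperbolic space of any dimension at least two, in the Klein model. Geodesics are chords of the unit ball, convexity is Euclidean convexity, and Euclidean distances are at most hyperbolic distances. We write $B(v,\eps)$ for an open Euclidean ball.

An \emph{ideal curve} is an oriented Jordan curve $\Gamma$ in the closed ball such that every component of $\Gamma\cap\Hy$ is a complete geodesic. The Euclidean boundary of $\calP_\Lambda$ is an ideal curve, and so is every Jordan curve in $\partial_\infty\Hy$. Fix a retraction $r$ of a Euclidean neighborhood of $\Gamma$ onto $\Gamma$.

\begin{theorem}\label{thm:curve}
For every open Riemann surface $\Sigma$ and every ideal curve $\Gamma$, there is a harmonic map $h:\Sigma\to\Hy\cap\conv\Gamma$ whose set of limit points along divergent sequences is exactly $\Gamma$. For all sufficiently large domains $L$, the map $r\circ h:\partial L\to\Gamma$ has degree one.
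\end{theorem}

Put $\eps_n=2^{-n}\eps_0$, where $\eps_0$ is so small that $r$ is defined on $\{|p|_\Gamma\leq8\eps_0\}$. Choose finite sets $V_0\subset V_1\subset\dots\subset\Gamma\cap\partial_\infty\Hy$, with at least three points, such that each arc of $\Gamma$ between consecutive points of $V_n$ is a chord or has diameter less than $\eps_n$. To find them, cut $\Gamma$ into short closed arcs and take the first and last ideal point of each arc that has one.

Let $\Gamma_n$ be the inscribed polygon with vertices $V_n$. A side $\sigma$ of $\Gamma_n$ subtends an arc $\Gamma_\sigma$ of $\Gamma$. Let $C_\sigma\subset\Hy$ be the closed Euclidean $\eps_n$-neighborhood of $\conv\Gamma_\sigma$. It is convex, and $|p|_\Gamma\leq2\eps_n$ on $C_\sigma$.

A piecewise continuous map $g$ from $\partial K$, or from an interval, to $N$ is \emph{rectilinear} if finitely many \emph{division points} cut its source into arcs, each mapped continuously into a geodesic line. We may add division points freely. We always include the corners of $K$ and at least one point of each boundary circle.

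For $N=\Hy$, we call $g$ \emph{$n$-admissible} if these lines are sides of $\Gamma_n$ and, at each division point, one of the following holds:
\begin{itemize}
\item the two sides agree and $g$ is continuous; or
\item the two sides have a common endpoint $v$, and the two one-sided limits of $g$ lie in $B(v,\eps_n)$ at hyperbolic distance at most $\eps_n$ from each other.
\end{itemize}
Near each point of $\partial K$, an $n$-admissible map takes its values in a single $C_\sigma$. By \eqref{eq:poisson}, applied to $d(\cdot,C_\sigma)$,
\begin{equation}\label{eq:boundarylimit}
\limsup_{x\to\partial K}\big|H[g](x)\big|_\Gamma\leq2\eps_n .
\end{equation}

\subsection{Two ways to change a Dirichlet problem}\label{sec:tools}
In this subsection and the next, $N$ is negatively curved.

Let $G$ be a finite, possibly empty, union of disjoint smooth arcs that meet the domain $K$ only at one or both endpoints. A \emph{thickening} of $K$ along $G$ is a sequence of domains $K_k$ obtained by adding to $K$ a strip about each arc, with widths tending to zero. If $G$ is empty, then $K_k=K$.

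\begin{lemma}\label{lem:modification}\emph{(Modification Lemma)}
Let $K_k$ be a thickening of $K$ along $G$. Let $g$ be rectilinear on $\partial K$, and let $g_k$ be uniformly bounded piecewise continuous maps on $\partial K_k$. Assume:
\begin{enumerate}
\item[(i)] All but finitely many points of $\partial K$ lie in an open arc $J$ on which $b_\pm\circ g_k\to b_\pm\circ g$ weakly in $L^2(J)$. Here $b_\pm$ are the Busemann functions at the two ends of a line containing $g(J)$.
\end{enumerate}
Then $H[g_k]\to H[g]$ locally uniformly in $\inte K$. Assume further that $N=\Hy$ and, for some $\rho>0$:
\begin{enumerate}
\item[(ii)] Each point of $\partial K\cup G$ has a neighborhood in $\Sigma$ in which all $g_k$ with $k$ large take their values in one closed convex subset of $\{|p|_\Gamma\leq\rho\}$.
\end{enumerate}
Then, for every compact $X\subset\inte K$,
\[
\limsup_{k\to\infty}\ \sup_{\inte K_k\setminus X}\big|H[g_k]\big|_\Gamma\leq\max\Big\{\rho,\ \sup_{\inte K\setminus X}\big|H[g]\big|_\Gamma\Big\}.
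\]
\end{lemma}

\begin{proof}
The maps $h_k=H[g_k]$ are uniformly bounded. Let $h$ be a subsequential limit on $\inte K$. Take $x\in\partial K\setminus G$ which is neither exceptional in (i) nor a division point. Take a short arc $J\ni x$ as in (i), and add constants so that $b_\pm(g(x))=0$. For a large constant $M$, we have on $K$
\[
b_\pm\circ h_k\leq P\big[\mathbf 1_J\cdot b_\pm\circ g_k+M\,\mathbf 1_{\partial K\setminus J}\big].
\]
By (i), the same inequality holds for $h$ and $g$. Hence $\limsup_{y\to x}b_\pm(h(y))\leq0$. The horoballs $\{b_\pm\leq0\}$ meet only at $g(x)$, so $h(y)\to g(x)$. Thus $h=H[g]$, which proves the first claim.

Now take $x\in\partial K\cup G$. Let $C$ be the convex set from (ii) for a small coordinate disk about $x$. On this disk, the functions $d(h_k,C)$ extended by zero are subharmonic and uniformly bounded. They vanish on $\partial K_k$, which contains a curve from within $o(1)$ of $x$ to the boundary of the disk. Given $\eta>0$, Theorem \ref{thm:beurling} provides a neighborhood of $x$ on which $d(h_k,C)\leq\eta$ for large $k$. There $|h_k|_\Gamma\leq\rho+\eta$.

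Finitely many such neighborhoods cover $\partial K\cup G$. For large $k$, the rest of $K_k$ lies in a fixed compact subset of $\inte K$, where the first claim applies.
\end{proof}

The second tool adds whole disks to the domain. Its proof is deferred to \S\ref{sec:toy}.

\begin{lemma}\label{lem:extension}\emph{(Extension Lemma)}
Let $K$ be a smooth domain, and let $u:K\to N$ be harmonic and smooth up to the boundary. Let $D_j$ be finitely many disjoint domains homeomorphic to disks. Suppose that each $I_j=D_j\cap K$ is an arc of $\partial K\cap\partial D_j$, that $K'=K\cup\bigcup D_j$ is a domain, and that $u(I_j)$ lies in a geodesic line $\gamma_j$.

Then there are continuous maps $h_k:K'\to N$, harmonic in the interior, such that
\begin{enumerate}
\item $h_k=u$ on $\partial K\setminus\bigcup I_j$, and $h_k(\partial D_j\setminus I_j)\subset\gamma_j$;
\item $h_k\to u$ uniformly on compact subsets of $K\setminus\bigcup I_j$.
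\end{enumerate}
\end{lemma}

\subsection{Enlarging the domain}\label{sec:enlarge}
Let $K$ be a Runge domain with rectilinear boundary values $g$. Let $L$ be a smooth connected Runge domain with $K\subset\inte L$. We pass to a domain containing $L$ in three moves. After each move we rename the new domain and boundary values $K$ and $g$.

\emph{Move A (handles).} Every component of $L\setminus\inte K$ meets both $\partial K$ and $\partial L$. So there are disjoint arcs $G$ in $\inte L$, attached to $K$ at both ends and away from the division points, such that the complement in $L$ of a thickening $K_k$ is a collar of $\partial L$. Extend $g$ over each arc as a rectilinear path joining the values at its ends. Let $g_k$ be the composition of this extension with the map $\partial K_k\to\partial K\cup G$ that collapses the strips. Thus both sides of a strip carry the same path.

\emph{Move B (fingers).} Now $L\setminus\inte K$ consists of annuli. From every division point draw an arc that crosses its annulus and ends just outside $L$. Thicken $K$ along these disjoint arcs to smooth domains $K_k$, with boundary transverse to $\partial L$. The closure of $L\setminus K_k$ is a disjoint union of disks $D_j$, one for each arc $J_j$ of $\partial K$. The arc $I_j=D_j\cap K_k$ consists of most of $J_j$ and one side of the finger at each of its ends.

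Let $\gamma_j$ be the line containing $g(J_j)$. Choose smooth boundary values $g_k$ as follows. On $I_j$ they lie in $\gamma_j$ and are within $1/k$ of $g|_{J_j}$ composed with the collapse $I_j\to\overline{J_j}$. Near the ends of $I_j$ they equal the one-sided limits of $g$. On the \emph{tip} of a finger, meaning the part of its boundary outside $L$, they run along the geodesic segment between the two one-sided limits.

\emph{Move C (filling).} Apply the Extension Lemma to $H[g]$ and the disks $D_j$.

The resulting domain is $L$ with some short fingers attached, so it is Runge. The resulting boundary values are rectilinear. Condition (i) of the Modification Lemma holds in Moves A and B. Hence, by taking $k$ large, each move changes the solution as little as we wish on a given compact subset of $\inte K$.

\begin{proof}[Proof of Theorem \ref{thm:runge}]
The set $A$ lies in the interior of a smooth Runge domain $K_0$ on which the given map is harmonic. Approximate its boundary values uniformly by closed piecewise geodesic curves. By \eqref{eq:poisson}, this changes the map uniformly little. Now apply Moves A, B and C repeatedly along an exhaustion of $\Sigma$. Choose the errors to have small sum, on compact sets that contain $A$ and exhaust $\Sigma$. The solutions converge locally uniformly to the required harmonic map.
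\end{proof}

\subsection{The induction}\label{sec:induction}

\begin{proposition}\label{prop:step}
Let $K$ be a Runge domain, let $g$ be $n$-admissible on $\partial K$, and let $X\subset\inte K$ be compact with $|H[g]|_\Gamma\leq3\eps_n$ outside $X$. Then there are arbitrarily large Runge domains $K'\supset K$ with $(n+1)$-admissible boundary values $g'$ such that
\[
d(H[g'],H[g])\leq2\eps_n\ \text{ on }X,\qquad |H[g']|_\Gamma\leq5\eps_n\ \text{ on }\inte K'\setminus X.
\]
\end{proposition}

\begin{proof}
We make finitely many changes. Two of them move the boundary values by at most $\eps_{n+1}=\eps_n/2$, and so move the solution by at most that much everywhere. Each of the others moves the solution on $X$, and raises the bound for $|\cdot|_\Gamma$ outside $X$, by an arbitrarily small amount. This gives both estimates. We always use the Modification Lemma with $\rho=2\eps_n$.

\emph{Step 1: passing from $\Gamma_n$ to $\Gamma_{n+1}$.} Choose disjoint closed horoballs $O_v\subset B(v,\eps_{n+1})$ at the points $v\in V_{n+1}$, all disjoint from the range of $g$. Take them so small that the sides of $\Gamma_n$ and $\Gamma_{n+1}$ ending at $v$ cross $\partial O_v$ within hyperbolic distance $\eps_{n+1}$ of one another. Assign a vertex to each division point of $g$. In the second case of the definition of admissibility, take the vertex $v$ named there. In the first case, take either endpoint of the side.

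Let $J$ be an arc between consecutive division points, mapped into the side $\sigma$ with endpoints $v,v'$. Put $a=\sigma\cap\partial O_v$ and $a'=\sigma\cap\partial O_{v'}$. Then $g(J)$ lies in the segment $[a,a']$. In the arclength parameter of $\sigma$, therefore, $g|_J$ is a weak limit of step functions with values in $\{a,a'\}$. We may assume that next to each end of $J$ they take the value belonging to the assigned vertex.

Let $\beta$ be the path that runs from $\partial O_v$ to $\partial O_{v'}$ along the sides of $\Gamma_{n+1}$ inscribed in $\Gamma_\sigma$. It follows each side between the horospheres at its two ends, and then jumps to the next side. This path is $(n+1)$-admissible and lies in $C_\sigma$. Its endpoints $\hat a,\hat a'$ are within $\eps_{n+1}$ of $a,a'$. At every jump of the step functions insert a copy of $\beta$ or its reverse, on arcs whose total length tends to zero.

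With $g$ unchanged off $J$, this gives a bounded sequence $g_k$ satisfying (i). It also satisfies (ii), because all its values on a neighborhood of $\overline J$ lie in $C_\sigma$. So we may replace $g$ by $g_k$ for a large $k$.

Treat the arcs $J$ in this way \emph{one after another}. Condition (ii) continues to hold, since next to a division point a treated arc has its values in $O_v$ for the assigned vertex $v$. At the end, replace the constant values $a,a'$ by $\hat a,\hat a'$. This is the first change of size $\eps_{n+1}$, and the result is $(n+1)$-admissible.

\emph{Step 2: Moves A and B.} Fix a large $L$ as in \S\ref{sec:enlarge}. In Move A use $(n+1)$-admissible paths that begin and end on the sides carrying $g$ at the attaching points. Then (ii) holds, and the new boundary values are $(n+1)$-admissible. In Move B the values near a finger lie in one side of $\Gamma_{n+1}$ or in one ball $B(v,\eps_{n+1})$, so (ii) holds again.

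\emph{Step 3: Move C.} Let $K$ and $u$ now denote the domain and solution after Move B. The lines $\gamma_j$ are sides of $\Gamma_{n+1}$. Given $\eta>0$, choose a crosscut $c_j$ of $K$ that runs alongside $I_j$, disjoint from it, and ends on $\partial K$ just beyond its endpoints. Take it so close to $I_j$ that the thin region it cuts off misses $X$ and satisfies $d(u,\gamma_j)<\eta$.

The maps $h_k$ of the Extension Lemma converge to $u$ uniformly on the crosscuts and on the part of $K$ outside the thin regions. Consider the union of $D_j$ with its thin region. For large $k$ we have $d(h_k,\gamma_j)\leq2\eta$ on its boundary, hence everywhere on it. There $|h_k|_\Gamma\leq\eps_{n+1}+2\eta$. So this move also costs arbitrarily little.

\emph{Step 4: the tips.} On each tip the boundary values run along a segment of length at most $\eps_{n+1}$. Replace them by the two endpoint values, with one jump. This is the second change of size $\eps_{n+1}$, and it restores $(n+1)$-admissibility.
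\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:curve}]
Let $K_0$ be a closed coordinate disk, and let $g_0$ be a $0$-admissible map that goes once around $\Gamma_0$. Put $h_0=H[g_0]$. Let $X_0$ be a slightly smaller concentric disk, with $|h_0|_\Gamma\leq3\eps_0$ outside it. By \eqref{eq:poisson}, the loop $h_0|_{\partial X_0}$ stays close to the convex sets $C_\sigma$ in their cyclic order, and passes from one to the next close to the balls $B(v,\eps_0)$. It is therefore homotopic to $\Gamma$ within $\{|p|_\Gamma\leq3\eps_0\}$.

Apply Proposition \ref{prop:step} repeatedly. We obtain an exhaustion by domains $K_n$ with $n$-admissible values $g_n$ and solutions $h_n$. At each stage \eqref{eq:boundarylimit} lets us choose a compact $X_n$ with $K_{n-1}\subset X_n\subset\inte K_n$ and $|h_n|_\Gamma\leq3\eps_n$ outside $X_n$.

The $h_n$ converge locally uniformly to a harmonic map $h$, with $d(h,h_n)\leq4\eps_n$ on $X_n$. All these maps take values in $\conv\Gamma$. On $X_{n+1}\setminus X_n$,
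\[
|h|_\Gamma\leq5\eps_n+4\eps_{n+1}=7\eps_n .
\]
So every limit point of $h$ lies on $\Gamma$, and $r\circ h$ is defined outside $\inte X_0$. It has degree one on $\partial X_0$, hence on the homologous cycle $\partial L$ for every domain $L\supset X_0$. In particular $r\circ h(\partial L)=\Gamma$. Since the Euclidean distance from $h$ to $r\circ h$ tends to zero at infinity, every point of $\Gamma$ is a limit point of $h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:existence}]
Apply Theorem \ref{thm:curve} to the positively oriented Euclidean boundary $\Gamma$ of $\calP_\Lambda$. If $h$ touched a side of $\calP_\Lambda$, then by \eqref{eq:hyperboloid} and the strong maximum principle its whole image would lie in that side. So $h(\Sigma)\subset\calP_\Lambda$. The map to $\calP_\Lambda$ is proper because its limit points lie on $\Gamma$. Its degree is the winding number of $h(\partial L)$ about a point of $\calP_\Lambda$ for large $L$, which is one. Hence it is onto.
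\end{proof}

\section{Prescribed singularities: Proof of Theorem \ref{thm:singularities}}\label{sec:singularities}

After rescaling the coordinates, we may assume that the ends $\{t\geq0\}$ are disjoint and that $w_i$ is defined on the $i$-th end. Let $\Sigma_s$ be $\Sigma$ with the sets $\{t>s\}$ removed. Fix a conformal metric on $\Sigma$. For a function $f$ on the ends, write $\langle f\rangle(t)$ for the sum, over the ends, of its mean values on the circles at height $t$.

\begin{lemma}\label{lem:gradient}
Let $T\geq2$, let $h:\Sigma_T\to N$ be harmonic, and put $M=\max_{\Sigma_0}d(h,o)$. If $d(h,o)\leq M+A$ on $\Sigma_T$, then
\[
|dh|\leq C\sqrt{M+1}\quad\text{on }\Sigma_{T-2}.
\]
The constant $C$ depends on $\Sigma$, $T$ and $A$, but not on $N$.
\end{lemma}

\begin{proof}
The function $v=(M+A)^2-d(h,o)^2$ is non-negative, and $-\Delta v\geq2|dh|^2$ by \eqref{eq:convex}. Choose $x\in\Sigma_0$ with $d(h(x),o)=M$. If $\mathcal G$ is the Green function of $\Sigma_T$, then
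\[
2MA+A^2=v(x)\geq2\int_{\Sigma_T}\mathcal G(x,\cdot)\,|dh|^2 .
\]
Since $\mathcal G$ has a positive lower bound on $\Sigma_0\times\Sigma_{T-1}$, we get $E(\Sigma_{T-1},h)\leq C(M+1)$. The mean value inequality for $|dh|^2$ in coordinate disks finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:singularities}]
\emph{Necessity.} If $h$ is a solution, we may replace $w_i$ by $h$ in \eqref{eq:flux}. Stokes' theorem then gives
\begin{equation}\label{eq:stokes}
F(\xi)=\lim_{t\to\infty}\frac d{dt}\langle b_\xi\circ h\rangle=\frac1{2\pi}\int_\Sigma\operatorname{tr}\operatorname{Hess}b_\xi(dh,dh)\geq0 .
\end{equation}

\emph{Sufficiency.} Suppose $F>0$. Let $h_s:\Sigma_s\to N$ be the harmonic map with boundary values $w_i$. Put $\rho_s=d(h_s,o)$ and $M_s=\max_{\Sigma_0}\rho_s$. On the $i$-th end, $d_s=d(h_s,w_i)$ is subharmonic and vanishes at $t=s$. Hence
\begin{equation}\label{eq:ds}
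d_s\leq M_s+C\quad\text{for }0\leq t\leq s .
\end{equation}
If $M_s$ is bounded along some sequence $s\to\infty$, then a subsequence of the $h_s$ converges to a solution.

Suppose instead that $M_s\to\infty$. By \eqref{eq:ds}, Lemma \ref{lem:gradient} applies on each $\Sigma_T$ with $A$ independent of $s$. So $h_s(\Sigma_T)$ has diameter $O(\sqrt{M_s})$ and contains a point at distance $M_s$ from $o$. A subsequence of the $h_s$ therefore converges locally uniformly to a single point $\xi\in\partial_\infty N$. It follows that
\[
d_s-\rho_s\longrightarrow b_\xi\circ w_i\quad\text{locally uniformly on the $i$-th end.}
\]

The function $\langle d_s\rangle$ is convex and non-negative on $[0,s]$ and vanishes at $s$. So it is non-increasing. The function $\langle\rho_s\rangle$ is non-decreasing, because its derivative is $\frac1{2\pi}\int_{\Sigma_t}\Delta\rho_s\geq0$. The limit of $\langle d_s-\rho_s\rangle$ is thus non-increasing in $t$. This gives $F(\xi)\leq0$, a contradiction.

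\emph{The borderline case.} From now on $N$ is negatively curved. Let $h$ be a solution. By \eqref{eq:stokes} and the lower bound for $\operatorname{Hess}b_\xi$, we have $F(\xi)=0$ exactly when the image of $dh$ is everywhere tangent to $\nabla b_\xi$. That is,
\begin{equation}\label{eq:borderline}
F(\xi)=0\iff h(\Sigma)\text{ lies in a line ending at }\xi .
\end{equation}
So (a) or (b) is necessary, and the claims about the image follow.

Conversely, assume (b). Let the line be $\gamma$, with endpoints $\xi,\eta$ and $F(\xi)=0$. The functions $b_\xi\circ w_i$ and $b_\eta\circ w_i$ are subharmonic and their sum is bounded. The Riesz measure of the sum has bounded Green potential on the end, so the same is true for $b_\xi\circ w_i$. Hence $b_\xi\circ w_i=f_i+O(1)$ with $f_i$ harmonic.

The fluxes of the $f_i$ sum to $F(\xi)=0$. By the classical existence theorem for harmonic functions with prescribed singularities of total flux zero \cite[Chapter III]{AS60}, there is a harmonic function $f$ on $\Sigma$ with every $f-f_i$ bounded near $p_i$. Parametrize $\gamma$ so that $b_\xi(\gamma(x))=x$. Then $\gamma\circ f$ is a solution.

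\emph{Uniqueness.} Let $h,h'$ be solutions in case (a). The function $d(h,h')$ is bounded and subharmonic on a punctured surface, hence constant. Suppose it is positive. For a tangent vector $Y$ of $\Sigma$, consider the Jacobi field along the segment from $h$ to $h'$ with end values $dh(Y)$ and $dh'(Y)$. Since $\Delta d(h,h')=0$ and the curvature is negative, the second variation formula shows that its normal part vanishes. So the line through $h(x)$ and $h'(x)$ does not depend on $x$. This contradicts \eqref{eq:borderline}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:scherk}]
Apply \eqref{eq:stokes} and \eqref{eq:borderline} to $w_i$ on $\C$. Then $F_i\geq0$, with equality at $\xi$ exactly when $w_i$ maps into a line ending at $\xi$. So (a) holds outside the stated exception. In the exceptional case each $w_i$ maps onto its line, and (b) holds exactly when the lines coincide.
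\end{proof}

\section{Classification: Proof of Theorem \ref{thm:classification}}\label{sec:classification}

In this section $N$ is negatively curved. We attach a model to each end datum and show that it is at bounded distance from a harmonic germ. We then show that every germ with meromorphic Hopf differential is at bounded distance from a model.

\subsection{Models}
The model for (R) is a constant map. The model for (L) is $\gamma(at)$, where $\gamma$ is a ray to $\eta$. Both are harmonic and have the stated fluxes.

For (P), use the normal form \eqref{eq:normal}. For $0\leq j<k$, put
\[
S_j=\Big\{\theta_j-\frac\pi{2k}\leq\theta\leq\theta_{j+1}+\frac\pi{2k}\Big\},\qquad\zeta_j=(-1)^j\big(e^{k(t+i\theta)/2}+a(t+i\theta)\big)\ \text{ on }S_j.
\]
The leading term of $\zeta_j$ has argument in $[-\pi/4,5\pi/4]$. Let $\gamma_j$ be a geodesic with $\gamma_j(+\infty)=\xi_j$ and $\gamma_j(-\infty)=\xi_{j+1}$. The model is the collection of harmonic maps
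\[
u_j=\gamma_j(\re\zeta_j):S_j\to N .
\]
Up to bounded distance it depends only on the datum, since the principal part determines $\zeta_j$ up to $O(1)$.

Define $c_j$ by $b_{\xi_j}(\gamma_j(x))=c_j-x$. Then $b_{\xi_{j+1}}(\gamma_j(x))=\ell_j-c_j+x$. On the overlap about $\theta_{j+1}$ we have $\re\zeta_j=-\re\zeta_{j+1}$ if $j<k-1$. On the last overlap, $\re\zeta_{k-1}=-\re\zeta_0+2\pi\im a$. So adjacent maps give the same value to the Busemann function of their common vertex if and only if
\begin{equation}\label{eq:sync}
c_j+c_{j+1}=\ell_j\quad(0\leq j<k-1),\qquad c_{k-1}+c_0=\ell_{k-1}+2\pi\im a .
\end{equation}
For odd $k$ this system is always solvable. For even $k$ it is solvable exactly when \eqref{eq:compatible} holds. We parametrize the $\gamma_j$ so that \eqref{eq:sync} holds. Then $d(u_j,u_{j+1})=O(e^{-|\re\zeta_j|})$ on the overlaps.

Next we compute the flux. If $\xi$ is not an endpoint of $\gamma_j$, then $b_\xi\circ u_j=|\re\zeta_j|+O(1)$. Its integral over $[\theta_j,\theta_{j+1}]$ grows like $e^{kt/2}$. If $\xi$ is an endpoint, then $b_\xi\circ u_j=\pm\re\zeta_j+O(1)$, and the integral is $O(t)$. So the flux is $+\infty$ unless every side ends at $\xi$. In that case $k$ is even and $\xi$ is every even vertex or every odd vertex. Accordingly $b_\xi\circ u_j=\mp\re\zeta+O(1)$ for all $j$, and the flux is $\mp\re a$, as stated in (P).

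\begin{lemma}\label{lem:distinct}
Two end data whose models are at bounded distance are equal.
\end{lemma}

\begin{proof}
The distance from the model to $o$ is $O(1)$, $at+O(1)$ or $|\re\zeta|+O(1)$. This determines the type. In case (L) it determines $a$, and $\eta$ is the limit of the model.

In case (P), boundedness of $|\re\zeta|-|\re\zeta'|$ shows that the leading terms agree up to sign. So the horizontal directions agree. The vertices agree too, being the limits in those directions. With the right sign, $\re(\zeta-\zeta')$ is bounded in a sector about $\theta_0$. The expansion of $\zeta-\zeta'$ therefore contains no positive power of $z$, and $\re a=\re a'$. Finally, $\im a=\im a'$ by \eqref{eq:compatible}.
\end{proof}

\begin{proposition}\label{prop:germ}
Every polygonal model is at bounded distance from a harmonic map defined near the puncture.
\end{proposition}

\begin{proof}
Choose $T$ so that $d(u_j,u_{j+1})\leq e^{-t}$ on the overlaps for $t\geq T$. Interpolating along geodesics gives a continuous map $U$ with $d(U,u_j)\leq e^{-t}$ on each $S_j$. Let $v_s$ be the harmonic map on $\{T\leq t\leq s\}$ with boundary values $U$.

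Take smooth functions $\chi_j(\theta)\in[0,1]$ that equal $1$ on $[\theta_j,\theta_{j+1}]$ and vanish near the edges of $S_j$. Take $C\geq2\max_j\sup|\chi_j''|$. Then
\[
\varphi_j=d(v_s,u_j)+e^{-t}(2\chi_j+C)
\]
is subharmonic on $S_j$. Near an edge of $S_j$, it is smaller by at least $e^{-t}$ than the function of the neighboring sector. At each point let $\varphi$ be the largest of the $\varphi_j$ defined there. Then $\varphi$ is locally a maximum of subharmonic functions, hence subharmonic.

The maximum principle gives $d(v_s,u_j)\leq\varphi\leq(3+C)e^{-T}$. A subsequential limit of the $v_s$ is the required map.
\end{proof}

\subsection{Asymptotics from the Hopf differential}
The decay estimate in the next proof is of the kind introduced in \cite{Mi92} and \cite{HTTW95}.

\begin{proposition}\label{prop:asymptotics}
Let $h$ be harmonic near a puncture, with $\Phi^h$ meromorphic there. Then $h$ has an end datum in the sense of Theorem \ref{thm:classification}, and is at bounded distance from its model. In case (P) the sides can be parametrized so that $d(h,u_j)\to0$ on $S_j$.
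\end{proposition}

\begin{proof}
\emph{Poles of order $k+2\geq3$.} Put $\Phi^h$ in normal form and fix $j$. For large $R$, the function $\zeta_j$ has an inverse branch on
\[
\Omega=\{|\zeta|>R,\ -\pi/3<\arg\zeta<4\pi/3\}.
\]
Regard $h$ as a map of $\zeta=x+iy\in\Omega$. Then $|h_x|^2-|h_y|^2=1$ and $\langle h_x,h_y\rangle=0$. By \eqref{eq:bochner}, $v=|h_y|^2$ satisfies $\Delta v\geq2v+2v^2$. Theorem \ref{thm:KO} bounds $v$ at distance at least $1$ from $\partial\Omega$. On a square centered at $x_0+iy_0$, compare $v$ with a multiple of $\cosh(x-x_0)\cosh(y-y_0)$. This gives
\begin{equation}\label{eq:decay}
|h_y(\zeta)|\leq Ce^{-c\operatorname{dist}(\zeta,\partial\Omega)}.
\end{equation}
Integrate along upward vertical rays. The limit $\gamma_j(x)=\lim_{y\to+\infty}h(x+iy)$ exists, and
\[
d\big(h,\gamma_j(\re\zeta_j)\big)\leq Ce^{-c|\zeta_j|}\quad\text{on $S_j$ for large }t .
\]
The vertical translates of $h$ converge locally uniformly, hence smoothly, to the map $x+iy\mapsto\gamma_j(x)$. This map is harmonic with Hopf differential $d\zeta^2$, so $\gamma_j$ is a unit speed geodesic.

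On each overlap, the distance between the two adjacent maps $\gamma_j(\re\zeta_j)$ tends to zero. Hence $\gamma_j(-\infty)=\gamma_{j+1}(+\infty)$ for $j\in\Z/k$, and \eqref{eq:sync} holds. A geodesic has distinct endpoints, so $k\geq2$, and we have a polygonal datum.

\emph{Poles of order at most two.} Now $\Phi^h=(\alpha+O(e^{-t}))(dt+i\,d\theta)^2$ for some $\alpha\in\C$. Put $v=|h_\theta|^2$. Then $|h_t\wedge h_\theta|^2\geq v(v-C)-C$, so $v$ is bounded by \eqref{eq:bochner} and Theorem \ref{thm:KO}.

For a closed curve $c(\theta)$ in $N$, integrating the second derivative of $\frac12d(c,c(0))^2$ gives
\[
\|c'\|_2^2\leq\int d(c,c(0))\,|\nabla_\theta c'|\,d\theta\leq2\pi\|c'\|_2\,\|\nabla_\theta c'\|_2 .
\]
With \eqref{eq:bochner}, this shows that the bounded function $I(t)=\int v\,d\theta$ satisfies $I''\geq I/(2\pi^2)$. So $I$ decays exponentially, and so does the subharmonic function $v$. Consequently $\alpha=a^2$ for some $a\geq0$, and $|h_t|\to a$ exponentially fast. If $a=0$, then $h$ is bounded.

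Suppose $a>0$. Fix $t_0$, put $p=h(t_0,0)$, and let $Q(t)$ be the mean of $d(h,p)^2$ on the circle at height $t$. By \eqref{eq:convex}, $Q''\geq2a^2-Ce^{-ct}$. Also $Q'(t_0)\geq-C$. Hence $Q(t)\geq a^2(t-t_0)^2-C(t-t_0)$ for $t\geq t_0$, with $C$ independent of $t_0$. The circles have images of bounded length, so $d(h(t,0),p)\geq a(t-t_0)-C$. The reverse bound $a(t-t_0)+C$ follows from the estimate for $|h_t|$. By the Morse Lemma, $h$ is at bounded distance from a logarithmic model.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem \ref{thm:classification}]
By Proposition \ref{prop:asymptotics}, $h$ has end data, and its fluxes are those of their models. If its image lies in no geodesic, the total flux is positive by \eqref{eq:stokes} and \eqref{eq:borderline}. Two such maps with the same data are at bounded distance, hence equal by Theorem \ref{thm:singularities}.

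Conversely, take end data with positive total flux. Proposition \ref{prop:germ} and Theorem \ref{thm:singularities} give a harmonic map $h$ at bounded distance from the models, whose image lies in no geodesic. Since $d(h,o)$ grows at most polynomially in $|z|$, so does $|dh|$. Thus $\Phi^h$ is meromorphic. By Proposition \ref{prop:asymptotics} and Lemma \ref{lem:distinct}, $h$ has the given data.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:polygon}]
The flux is identically $+\infty$, so $h$ exists and is unique. By Proposition \ref{prop:asymptotics}, the subharmonic function $d(h,\calP)$ tends to zero at the puncture, so it vanishes. The same proposition shows that the loops $h|_{\partial\Sigma_t}$ approach the boundary of $\calP$ and go around it once. As in the proof of Theorem \ref{thm:existence}, $h$ is a proper map of degree one onto $\calP$. The count of zeros follows because a quadratic differential has degree $4g-4$.
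\end{proof}

\section{Example: the punctured square torus and the ideal square}\label{sec:torus}

In this section $z=x+iy$ is the flat coordinate of the torus, and $\HH$ is the Poincar\'e disk with center $o$. Put $R=1/2$, $S=(1+i)/2$ and $e_1=\wp(R)>0$, so that $(\wp')^2=4\wp(\wp^2-e_1^2)$. Along the segment $RS$, the function $w=\wp(z)$ decreases from $e_1$ to $0$.

\begin{proof}[Proof of Theorem \ref{thm:torus}]
Since $\wp(iz)=-\wp(z)$, the symmetry forces
\[
\Phi^h=4A\,\wp(\wp^2-s)\,dz^2=A\,\frac{w^2-s}{w^2-e_1^2}\,dw^2,\qquad A,s\in\R,\ A\neq0 .
\]
There are three double zeros exactly when $s=e_1^2$. By symmetry, $h(R)=h(S)=o$ and $h$ maps $RS$ into a geodesic. If $A>0$ and $s=e_1^2$, then $\Phi^h$ is positive along the open segment $RS$, so $h$ has nonzero speed there. This contradicts $h(R)=h(S)$.

It remains to treat $A=-\lambda^4<0$, with $\lambda>0$. This is the case in which the diagonal directions go to the vertices. We will prove that $s>e_1^2$. The solutions of $\wp^2=s$ are then four simple zeros $\pm x_0,\pm ix_0$, as claimed.

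Let $W:\C\to\HH$ be the Scherk map with Hopf differential $-4Z^2dZ^2$. Normalize it to commute with $D_4$, with $dW(0)$ a positive multiple of the identity. Let $h_\lambda$ be the unique harmonic map of $\Sigma_\square$ at bounded distance from $W(\lambda/z)$ near the puncture. It is equivariant by uniqueness. By Theorem \ref{thm:classification}, $h=h_\lambda$ up to an isometry. Write $s(\lambda)$ for its parameter.

\emph{Step 1: $s(\lambda)\neq e_1^2$.} Let $X_1,X_2$ be the hyperboloid coordinates of $h$ that have the signs of $\re h$ and $\im h$. On the strip $0<x<1/2$, the distance from $h$ to the right half of $\HH$ is bounded and subharmonic. By symmetry it vanishes on the boundary, so it vanishes identically. By \eqref{eq:hyperboloid} and Hopf's lemma, $X_1>0$ on this strip and $\partial_xX_1<0$ on $x=1/2$. In the same way $X_2<0$ on $0<y<1/2$, with $\partial_yX_2(R)<0$ and $\partial_yX_2(S)>0$. So the Jacobian is positive at $R$ and $iR$, and negative at $S$.

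Suppose $s=e_1^2$, so that $\Phi^h=-\lambda^4dw^2$. Then $\overline\partial h$ has double zeros at $R$ and $iR$, and $\partial h$ has a double zero at $S$. There are no other zeros. The even function $\psi=\log(|\partial h|/|\overline\partial h|)$ descends to the $w$-plane, where
\[
\Delta\psi=\lambda^4\sinh\psi,\qquad\psi=\log|w|+O(1)\ \text{ at }0,\qquad\psi=-\log|w\mp e_1|+O(1)\ \text{ at }\pm e_1 .
\]
The speed of $h$ in the real $w$-direction is $\lambda^2|\sinh(\psi/2)|$. By \eqref{eq:decay}, $\psi\to0$ at infinity. Since $\partial_xX_1<0$ along $RS$, the direction in which $h$ moves along the imaginary axis is determined by the sign of the Jacobian, which is the sign of $\psi$. Thus $h(R)=h(S)$ gives
\begin{equation}\label{eq:period}
\int_0^{e_1}\sinh(\psi/2)\,dw=0 .
\end{equation}

Now put $\chi(w)=\psi(w)+\psi(e_1-w)$. This function is bounded near $0$ and $e_1$. It tends to $+\infty$ at $-e_1$ and $2e_1$, and to $0$ at infinity. Elsewhere $\Delta\chi=c\chi$ for a continuous function $c>0$. So $\min(\chi,0)$ is bounded and superharmonic, and must vanish. The strong maximum principle gives $\chi>0$. Therefore
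\[
2\int_0^{e_1}\sinh\frac\psi2\,dw=\int_0^{e_1}\Big(\sinh\frac{\psi(w)}2+\sinh\frac{\psi(e_1-w)}2\Big)dw>0,
\]
which contradicts \eqref{eq:period}.

\emph{Step 2: continuity, and the limit $\lambda\to0$.} Divide the metric of $\HH$ by $\lambda^2$ and use normal coordinates at $o$. As $\lambda\to0$, the rescaled targets converge smoothly to the Euclidean plane, and $W(\lambda/z)$ converges to $c_0/z$ for some $c_0>0$.

Let $\lambda$ range over a bounded set, and let $M$ be the maximum of the rescaled distance $d(h_\lambda,o)$ on $\Sigma_0$. The function $d(h_\lambda,W(\lambda/z))$ is bounded and subharmonic on the end, so it is at most $M+C$. Lemma \ref{lem:gradient} and $h_\lambda(S)=o$ give $M\leq C\sqrt{M+1}$. So $M$ is bounded uniformly in $\lambda$.

The family is therefore precompact, and every limit is at bounded distance from the limiting model. By uniqueness, $h_\lambda$ and $s(\lambda)$ are continuous in $\lambda$. As $\lambda\to0$, the rescaled maps converge to the harmonic function on $\Sigma_\square$ with singularity $c_0/z$ that vanishes at $S$. This function is $c_0(\zeta_\wp(z)-\pi\overline z)$, where $\zeta_\wp$ is the Weierstrass zeta function. Its Hopf differential is $4\pi c_0^2\,\wp\,dz^2$. Evaluating at $R$, we find
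\[
4\lambda^2e_1\big(s(\lambda)-e_1^2\big)\longrightarrow4\pi c_0^2e_1>0 .
\]
So $s(\lambda)>e_1^2$ for small $\lambda$. By Step 1 and continuity, this holds for all $\lambda$.
\end{proof}

\section{The toy problem and the Extension Lemma}\label{sec:toy}

We now prove Lemma \ref{lem:extension}. We first extend $u$ over each disk by a harmonic map into the geodesic, chosen by solving a linear toy problem. We then compare the energy of this extension with that of the true Dirichlet solution. Let $\nu$ be the outer normal of $K$. We drop the index $j$ when a single disk is discussed.

\subsection{The toy problem}
Let $\calV$ be the Hilbert space of functions in $H^1(D)$ with zero trace on $\partial D\setminus I$, normed by $\|\nabla\varphi\|_2$. We seek a harmonic function on $D$ that nearly continues the tangential part of $u$ across $I$ and has large gradient inside $D$.

\begin{proposition}\label{prop:toy}
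There are harmonic functions $f_k\in H^1(D)\cap\mathcal C^0(D)$ with $\gamma\circ f_k=u$ on $I$, such that $|\nabla f_k|\to\infty$ locally uniformly in $\inte D$ and
\begin{equation}\label{eq:toy}
\Big|\int_D\nabla f_k\cdot\nabla\varphi+\int_I\langle\partial_\nu u,\gamma'\rangle\,\varphi\Big|\leq\frac1k\|\nabla\varphi\|_2\quad\text{for all }\varphi\in\calV .
\end{equation}
\end{proposition}

\begin{proof}
Extend $\gamma^{-1}\circ u|_I$ to a Lipschitz function on $\partial D$, and let $f_0$ be its harmonic extension. The functional
\[
\mu(\varphi)=\int_D\nabla f_0\cdot\nabla\varphi+\int_I\langle\partial_\nu u,\gamma'\rangle\,\varphi
\]
is bounded on $\calV$ and vanishes on $H_0^1(D)$.

Map $D$ conformally onto the upper half of the unit disk, with $I$ going to $[-1,1]$. This preserves $\calV$ and its norm. The harmonic functions $\im z^n$, $n\geq1$, vanish on $I$ and define functionals
\[
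\mu_n(\varphi)=\int_D\nabla\im z^n\cdot\nabla\varphi=-n\int_{-1}^1x^{n-1}\varphi\,dx .
\]
By the Weierstrass approximation theorem their common kernel is $H_0^1(D)$. So $\mu$ lies in their closed span. Hence there is a real polynomial $p_k$ such that $f_0+\im p_k$ satisfies \eqref{eq:toy} with $1/(2k)$ in place of $1/k$.

Now add $n^{-2}\im\sin nz$. This function vanishes on $I$ and changes the functional by $O(1/n)$. Its gradient has norm at least $n^{-1}\sinh(n\im z)$. A sufficiently large $n=n(k)$ gives $f_k$.
\end{proof}

\subsection{The energy estimate}
Write the nearest point projection onto $\gamma$ as $\gamma\circ\Pi$, where $\Pi:N\to\R$. Let $\delta=d(\cdot,\gamma)$. For a tangent vector $Y$ at a point off $\gamma$,
\begin{equation}\label{eq:fermi}
|Y|^2\geq\cosh^2\!\delta\;d\Pi(Y)^2+d\delta(Y)^2 .
\end{equation}
Indeed, the part of $Y$ orthogonal to $\nabla\delta$ is the end value of a normal Jacobi field $J$ along the perpendicular from $\gamma$. This field has $|J(0)|=|d\Pi(Y)|$ and $\langle J(0),J'(0)\rangle=0$. Curvature at most $-1$ gives $|J|''\geq|J|$, and so $|J(\delta)|\geq|J(0)|\cosh\delta$.

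\begin{proof}[Proof of Lemma \ref{lem:extension}]
Let $w_k$ equal $u$ on $K$ and $\gamma\circ f_k$ on each disk $D$. It is continuous and has finite energy. Let $h_k$ be the harmonic map on $K'$ with the same boundary values. Then (1) holds, and $E(K',h_k)\leq E(K',w_k)$.

On $K$, put $V=\exp_u^{-1}h_k$ and $d_k=|V|$. On each disk, put $\varphi_k=\Pi\circ h_k-f_k$ and $\delta_k=\delta\circ h_k$. Both of these belong to $\calV$.

\emph{Energy on $K$.} Consider the geodesic homotopy from $u$ to $h_k$. Its derivative along a tangent vector $Y$ of $K$ is a Jacobi field $J$ on $[0,1]$, and $(|J|^2)''\geq2|J'|^2\geq2(Yd_k)^2$. Hence
\[
|dh_k|^2\geq|du|^2+2\langle du,\nabla V\rangle+|\nabla d_k|^2 .
\]
Integrate by parts, using that $u$ is harmonic:
\begin{equation}\label{eq:energyK}
E(K,h_k)\geq E(K,u)+\int_K|\nabla d_k|^2+2\sum_j\int_{I_j}\langle\partial_\nu u,V\rangle .
\end{equation}
On $I$ we have $\exp_u^{-1}\big(\gamma(\Pi\circ h_k)\big)=\varphi_k\gamma'$. Since $\exp_u^{-1}$ is $1$-Lipschitz,
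\begin{equation}\label{eq:V}
|V-\varphi_k\gamma'|\leq\delta_k\quad\text{on }I .
\end{equation}

\emph{Energy on $D$.} Put $\hat\delta_k=\min(\delta_k,1)$. We use \eqref{eq:fermi}, together with $\cosh^2\delta_k\geq1+\frac12\hat\delta_k^2$ and $|\nabla f_k+\nabla\varphi_k|^2\geq\frac12|\nabla f_k|^2-|\nabla\varphi_k|^2$. Almost everywhere on $D$ they give
\begin{equation}\label{eq:energyD}
|dh_k|^2\geq|\nabla f_k|^2+2\nabla f_k\cdot\nabla\varphi_k+\tfrac12|\nabla\varphi_k|^2+|\nabla\delta_k|^2+\tfrac14\hat\delta_k^2|\nabla f_k|^2 .
\end{equation}

\emph{Comparison.} Define
\[
\mathcal E_k=\int_K|\nabla d_k|^2+\sum_j\int_{D_j}\Big(\tfrac12|\nabla\varphi_k|^2+|\nabla\delta_k|^2+\tfrac14\hat\delta_k^2|\nabla f_k|^2\Big).
\]
Insert \eqref{eq:energyK} and \eqref{eq:energyD} into $E(K',h_k)\leq E(K',w_k)$. The terms $E(K,u)$ and $\int|\nabla f_k|^2$ cancel. By \eqref{eq:V} and \eqref{eq:toy},
\begin{equation}\label{eq:main}
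\mathcal E_k\leq\sum_j\Big(\frac2k\|\nabla\varphi_k\|_{L^2(D_j)}+2\max_{I_j}|\partial_\nu u|\int_{I_j}\delta_k\Big).
\end{equation}
By the trace inequality in $\calV$, the right side is at most $C\sqrt{\mathcal E_k}$. So $\mathcal E_k$ is bounded.

In particular $\delta_k$ is bounded in $\calV$. Since $|\nabla f_k|\to\infty$ locally uniformly, $\hat\delta_k\to0$ in $L^2_{\mathrm{loc}}(\inte D)$. Therefore $\delta_k\to0$ weakly in $\calV$. The trace operator is compact, so $\int_I\delta_k\to0$. Now \eqref{eq:main} gives $\mathcal E_k\to0$.

The function $d_k$ vanishes on $\partial K\setminus\bigcup I_j$, which contains an open arc of every boundary circle. Hence $d_k\to0$ in $H^1(K)$, and its trace tends to zero in $L^2(\partial K)$. Finally $d_k\leq P[d_k|_{\partial K}]$, and these boundary values are supported in $\bigcup I_j$. This proves (2).
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

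\emph{The targets in Theorem \ref{thm:existence} are optimal.} Suppose $\Sigma$ is parabolic and a harmonic map $h:\Sigma\to\HH$ has open convex image $\Omega$. Let $\Lambda$ be the set of ideal points of $\overline\Omega$. Let $C$ be a closed half-plane whose ideal arc contains $\Lambda$ in its interior. Then $\Omega\setminus C$ is bounded. So $d(h,C)$ is bounded and subharmonic, hence constant. The constant is zero because $\Omega$ is open. Thus $\Omega\subset\conv\Lambda$, and convexity gives $\Omega=\calP_\Lambda$.

\emph{Non-positive curvature.} Strictly negative curvature is essential in our proof of the Extension Lemma, through the factor $\cosh^2\delta$ in \eqref{eq:fermi}. For Euclidean targets, Theorem \ref{thm:runge} holds for linear reasons. We do not know what happens between these cases.

\begin{question}
Does Theorem \ref{thm:runge} hold for every Hadamard manifold?
\end{question}

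For such targets, Theorem \ref{thm:singularities} leaves open only the case in which $F$ is non-negative and has a zero.

\begin{question}
For a general Hadamard manifold, which singularities with $\min F=0$ admit a solution?
\end{question}

\end{document}
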